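\documentclass[letterpaper,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{\textbf{Remark}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Packing Density of Cross-Polytopes\\ and Other $L_p$ Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how densely translates of the cross-polytope, and more generally of the unit ball of an $n$-dimensional subspace of $L_p$ with $1\le p\le2$, can be packed in high dimensions. For the cross-polytope, the existing upper bounds rest on Blichfeldt's method and do not reach $2^{-n/2}$. We introduce an operator-valued certificate for packings and use it to prove the bound $(\beta_p+o(1))^n$ with an explicit constant. This constant is below $0.6904$ at $p=1$, and at $p=2$ it equals the limit $\sqrt{e/2\pi}$ of the Cohn--Elkies linear program for spheres. Numerical values are tabulated against those of earlier methods.
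\end{abstract}

\section{Introduction}
Many questions in coding and in the geometry of numbers ask how many points per unit volume a set can have if its points are well separated. The separation is often measured in a norm other than the Euclidean one. The rotational symmetry behind the strongest Euclidean bounds is then lost.

Concretely, let $K\subset\R^n$ be the unit ball of a norm $\|\cdot\|$, and let $\delta(K)$ be the largest fraction of space that non-overlapping translates of $K$ can fill. We consider norms of the form
\begin{equation}\label{norm}
\|x\|^p=\int_{S^{n-1}}|u^Tx|^p\,d\mu(u),\qquad 1\le p\le 2,
\end{equation}
where $\mu$ is a finite positive measure. These are exactly the norms of the $n$-dimensional subspaces of $L_p$. The main example is the unit ball $B_p^n$ of $\ell_p^n$, which is the cross-polytope when $p=1$. The goal is to bound the exponential rate at which $\delta(K)$ decays. This rate appears in several settings.

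\noindent\textbf{Coding in the Manhattan metric:} Under independent Laplacian noise, maximum likelihood decoding minimizes the $\ell_1$ distance. The density $\delta(B_1^n)$ limits the number of signal points per unit volume at a given minimum distance.

\noindent\textbf{Sums of powers of linear forms:} Given $n$ real linear forms of determinant one, it is a classical problem to make the sum of their absolute $p$th powers small at a nonzero integer point \cite{vdcs,rankin}. Every upper bound on $\delta(B_p^n)$ guarantees such a point.

\noindent\textbf{Polars of zonoids:} The bodies given by \eqref{norm} with $p=1$ are the polars of zonoids. They include all central sections of cross-polytopes, which in general have no symmetry other than $x\mapsto-x$.

\subsection{Related Work and Contributions}
For Euclidean balls, Blichfeldt \cite{blich} proved $\delta(B_2^n)^{1/n}\le2^{-1/2}+o(1)$. Kabatiansky and Levenshtein \cite{kl} lowered the constant to $0.6602\ldots$. Recently, the Cohn--Elkies linear program \cite{ce} was shown to give exactly $\sqrt{e/2\pi}=0.6577\ldots$ in the limit \cite{openai}.

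Blichfeldt's method was carried over to $B_p^n$ by van der Corput and Schaake \cite{vdcs} and by Rankin \cite{rankin}, and to congruent copies of the cross-polytope in \cite{ffv}. Sah, Sawhney, Stoner and Zhao \cite{sssz} obtained exponential improvements by mapping $\ell_p$ spheres to Euclidean spheres and applying \cite{kl}. The map distorts distances, and for $p<2$ their gain over Rankin's bound disappears near $p=1.49$. Inscribing a Euclidean ball is also costly: for the cross-polytope it turns the constant of \cite{openai} into $e/\pi>0.86$. To our knowledge, it has remained open whether the Euclidean advances since Blichfeldt have a counterpart for the cross-polytope, and in particular whether $\delta(B_1^n)$ is exponentially smaller than $2^{-n/2}$.

We answer this affirmatively for every norm of the form \eqref{norm}. As far as we know, the resulting exponent is the best available for each $p\in[1,2)$. The main step does not involve the norm. In any periodic set of unit density we construct a random pair of points that are distinct with high probability. The characteristic function of their difference dominates, at \emph{every} frequency, that of a white Gaussian vector with standard deviation $1/\pi+o(1)$. Integrating over frequencies then controls all the norms \eqref{norm} at once.

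Two ingredients come from earlier work. Bounding a code by sending it through a classical-quantum channel and decoding with the pretty good measurement \cite{hw} is the approach of Alrabiah and Guruswami \cite{ag} for binary codes. Interlacing parameters, whose continuum limit produces $\sqrt{e/2\pi}$, appear in the bounds for spherical codes in \cite{openai}. For $p=2$ our theorem recovers the density bound of \cite{openai}, and we claim nothing new in that case.

\subsection{Organization}
Section~\ref{sec:main} states the main result, Section~\ref{sec:proof} proves it, Section~\ref{sec:num} evaluates the constants, and Section~\ref{sec:conc} concludes. Logarithms are natural, $|K|$ is the volume of $K$, and $h(\cdot)$ is differential entropy. For operators, $(\cdot)^*$ is the adjoint, $\preceq$ is the positive semidefinite order, and $S(\rho)=-\Tr(\rho\log\rho)$.

\section{Packing Density of $L_p$ Balls}\label{sec:main}
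Let $g$ be a standard normal variable, and define
\begin{align}
m_p&=\E|g|^p=2^{p/2}\,\Gamma\!\left(\tfrac{p+1}{2}\right)/\sqrt\pi,\nonumber\\
\beta_p&=\frac1\pi\,\Gamma\!\left(1+\tfrac1p\right)(p\,e\,m_p)^{1/p}.\label{beta}
\end{align}
Thus $\beta_1=\sqrt2\,e\,\pi^{-3/2}<0.6904$ and $\beta_2=\sqrt{e/2\pi}$.

\begin{theorem}\label{main}
Let $1\le p\le2$.

(a) For every $\epsilon>0$ there is $n_0=n_0(p,\epsilon)$ such that, for $n\ge n_0$, the unit ball $K\subset\R^n$ of every norm of the form \eqref{norm} satisfies
\[
\delta(K)\le(\beta_p+\epsilon)^n .
\]

(b) If $p<2$, there is $c_p>0$ such that $\delta(B_p^n)\le(\beta_p-c_p)^n$ for all sufficiently large $n$.
\end{theorem}

In particular, $\delta(B_1^n)\le0.6904^n<2^{-0.534n}$ for large $n$. Since $L_p$ embeds isometrically in $L_1$ for $1\le p\le2$, the same estimate holds for all the bodies in Theorem~\ref{main}. It also follows that every lattice of determinant one has a nonzero vector with $\|x\|_p\le(1/\pi+o(1))(nm_p)^{1/p}$. For $p=1$ and large $n$ this is below $0.254\,n$, whereas Minkowski's theorem gives about $0.368\,n$.

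\begin{remark}
Among real variables with $p$th absolute moment $m$, the largest value of $e^{h}$ is $2\Gamma(1+1/p)(pem)^{1/p}$. Applied to $g$, this shows that the smooth function $p\mapsto\beta_p$ on $(0,\infty)$ is smallest at $p=2$. Hence $\beta_p=\beta_2+O((2-p)^2)$, with no first-order loss on leaving the Euclidean case.
\end{remark}

\begin{remark}
Theorem~\ref{main} is an upper bound and does not determine the exponent. The Minkowski--Hlawka lower bound has the constant $1/2$. Some hypothesis on the norm is needed, since the cube tiles space.
\end{remark}

\section{Proof of Main Result}\label{sec:proof}
We first show that a certificate in one variable bounds $\delta(K)$ in all large dimensions. We then construct certificates from Gaussian kernels and choose their parameters, which proves part (a). A small non-Gaussian perturbation gives part (b).

\subsection{Density Bounds using Operator Certificates}
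For a positive trace-class operator $\Sigma$ on a separable Hilbert space, and bounded operators $B$ and $F$, write
\[
\langle B,F\rangle_\Sigma=\Tr\big(B^*\Sigma^{1/2}F\Sigma^{1/2}\big).
\]
This is the Hilbert--Schmidt inner product of $\Sigma^{1/4}B\Sigma^{1/4}$ and $\Sigma^{1/4}F\Sigma^{1/4}$, so it obeys the Cauchy--Schwarz inequality. By the concavity theorem of Wigner, Yanase and Lieb \cite{lieb}, the map $\Sigma\mapsto\langle B,B\rangle_\Sigma$ is concave. It is also continuous in trace norm, because $\|\Sigma^{1/2}-\Sigma'^{1/2}\|_2^2\le\|\Sigma-\Sigma'\|_1$. Jensen's inequality therefore gives
\begin{equation}\label{jensen}
\E\langle B,B\rangle_\Sigma\le\langle B,B\rangle_{\E\Sigma}
\end{equation}
for every random $\Sigma\succeq0$ with $\E\Tr\Sigma<\infty$.

Let $W$ be a trace-norm continuous map from $\R$ to injective positive trace-class operators, with $\int\Tr W(x)dx=1$. Put $\sigma=\int W(x)dx$. Assume that $S(\sigma)$ and $\int\Tr(W|\log W|)dx$ are finite, and define
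\[
S_0=\int S(W(x))\,dx,\qquad H=S_0-S(\sigma).
\]
Let $\xi$ be a real random variable with finite variance and characteristic function $\varphi\ge0$. We call $(W,\xi)$ a \emph{certificate} if, for every $t\in\R$, there is a bounded operator $B_t$ with $\langle B_t,B_t\rangle_\sigma>0$ and
\begin{equation}\label{cert}
\Big|\int e^{itx}\Tr\big(B_t^*W(x)\big)dx\Big|^2\ge\varphi(t)\,\langle B_t,B_t\rangle_\sigma .
\end{equation}
Denote by $\boldsymbol\xi\in\R^n$ a vector of independent copies of $\xi$.

\begin{prop}\label{prop:cert}
If $(W,\xi)$ is a certificate, then for every norm of the form \eqref{norm},
\begin{equation}\label{general}
\delta(K)^{1/n}\le\frac{1+o(1)}2\,e^{-H}\,|K|^{1/n}\big(\E\|\boldsymbol\xi\|^p\big)^{1/p},
\end{equation}
where $o(1)$ depends only on $n$ and $W$.
\end{prop}

\begin{proof}
Fix $\epsilon\in(0,1)$. Let $\cP\subset\R^n$ be a periodic set with $\lambda=e^{-n(H-\epsilon)}$ points per unit volume.

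\emph{Step 1: a random pair of points.} Let $U$ be uniform on a fundamental domain of the period lattice. For every integrable $f$,
\begin{equation}\label{unfold}
\frac1\lambda\,\E\sum_{x\in\cP+U}f(x)=\int_{\R^n}f(x)\,dx .
\end{equation}
Below, sums over $x$ and $y$ run over $\cP+U$. Define
\[
W_n(x)=\bigotimes_{j=1}^nW(x_j),\qquad \Sigma=\frac1\lambda\sum_xW_n(x).
\]
By \eqref{unfold}, $\Sigma$ is almost surely of trace class, and $\E\Sigma=\sigma^{\otimes n}=:\sigma_n$. The operator $\Sigma$ is injective and dominates each of its summands. Hence there are unique bounded operators $M_x\succeq0$ with
\begin{equation}\label{pgm}
\Sigma^{1/2}M_x\Sigma^{1/2}=\lambda^{-1}W_n(x),
\end{equation}
and they satisfy $\sum_xM_x=I$ strongly. Define the law of a pair $(X,X')$ by
\[
\E f(X,X')=\frac1\lambda\,\E\sum_{x,y}f(x,y)\Tr\big(W_n(x)M_y\big).
\]
The weights are nonnegative, with total mass $\E\Tr\Sigma=1$. The difference $X-X'$ always lies in $\cP-\cP$.

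\emph{Step 2: the points are close.} Fix $t\in\R^n$ and put
\[
B=\bigotimes_{j=1}^nB_{t_j},\qquad F=\sum_xe^{it^Tx}M_x .
\]
The operator $F$ is a contraction, and $B$ does not depend on $U$. From \eqref{pgm} and \eqref{unfold},
\begin{align*}
\E\langle F,F\rangle_\Sigma&=\E e^{it^T(X-X')},\\
\E\langle B,F\rangle_\Sigma&=\prod_{j=1}^n\int e^{it_jx}\Tr\big(B_{t_j}^*W(x)\big)dx .
\end{align*}
Applying \eqref{cert}, the Cauchy--Schwarz inequality and \eqref{jensen}, in this order, we get
\begin{align*}
\langle B,B\rangle_{\sigma_n}\prod_j\varphi(t_j)
&\le\big|\E\langle B,F\rangle_\Sigma\big|^2\\
&\le\E\langle B,B\rangle_\Sigma\;\E\langle F,F\rangle_\Sigma\\
&\le\langle B,B\rangle_{\sigma_n}\,\E e^{it^T(X-X')}.
\end{align*}
Consequently,
\begin{equation}\label{dominate}
\E\cos\big(t^T(X-X')\big)\ge\E\cos\big(t^T\boldsymbol\xi\big),\qquad t\in\R^n .
\end{equation}
For $p<2$ we have $|v|^p=C_p\int_0^\infty(1-\cos rv)\,r^{-1-p}dr$ with $C_p>0$. Taking $t=ru$ in \eqref{dominate} and integrating gives
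\[
\E|u^T(X-X')|^p\le\E|u^T\boldsymbol\xi|^p .
\]
For $p=2$ the same inequality follows from Fatou's lemma as $r\to0$. Integrating against $\mu$ yields
\begin{equation}\label{close}
\E\|X-X'\|^p\le\E\|\boldsymbol\xi\|^p .
\end{equation}

\emph{Step 3: the points are distinct.} This is a typical-subspace argument, as in the strong converse of \cite{winter}. Split $W_n(x)=W'(x)+W''(x)$ spectrally, where $W'$ keeps the eigenvalues that are at most $e^{-n(S_0-\epsilon/3)}$. The eigenvalues of $W(x)$ form a probability density on $\R\times\mathbb N$ with entropy $S_0$. The law of large numbers therefore gives $\int\Tr W''dx\to0$.

Let $\Pi$ be the spectral projection of $\sigma_n$ onto the eigenvalues that are at least $e^{-n(S(\sigma)+\epsilon/3)}$, and let $\Pi^\perp=I-\Pi$. Then $\Tr\Pi\le e^{n(S(\sigma)+\epsilon/3)}$, and $\Tr(\sigma_n\Pi^\perp)\to0$, again by the law of large numbers. Since
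\[
W'\preceq2\Pi W'\Pi+2\Pi^\perp W'\Pi^\perp
\]
and $0\preceq M_x\preceq I$, we have
\begin{align*}
\Tr\big(W_n(x)M_x\big)\le{}&\Tr W''(x)+2\Tr\big(W_n(x)\Pi^\perp\big)\\
&+2e^{-n(S_0-\epsilon/3)}\Tr(\Pi M_x).
\end{align*}
Sum over $x$, and use \eqref{unfold} and $\sum_xM_x=I$. This gives
\[
\mathbb P(X=X')\le\int\Tr W''dx+2\Tr(\sigma_n\Pi^\perp)+2e^{-n\epsilon/3}.
\]
The right side is at most $\epsilon$ once $n\ge n_0(W,\epsilon)$. By \eqref{close}, the minimum distance $D$ of $\cP$ then satisfies
\[
(1-\epsilon)D^p\le\E\|\boldsymbol\xi\|^p .
\]

Periodic packings have densities arbitrarily close to $\delta(K)$. Dilate such a packing so that its set of centers $\cP$ has $\lambda$ points per unit volume. Its density is unchanged, and is at most $\lambda(D/2)^n|K|$. Since $\epsilon$ was arbitrary, \eqref{general} follows.
\end{proof}

\begin{remark}\label{rem:scalar}
On a one-dimensional Hilbert space, $W$ is a probability density. One can take $\xi$ to be the difference of two independent samples from it, and $H=h(W)$. This is Blichfeldt's method with a product gauge. For the cross-polytope it gives the constant $3/4$ with the Laplace density, and $2/e=0.7357\ldots$ with the logistic density. For any $B_p^n$ its constant is at least $\frac12e^{h(\xi)-h(W)}\ge2^{-1/2}$, by the maximum entropy bound and the entropy power inequality.
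\end{remark}

\subsection{Certificate Construction}
For a real symmetric $r\times r$ matrix $A\succ I$, let $\rho_A$ be the operator on $L^2(\R^r)$ with kernel
\[
\rho_A(q,q')=\frac{\exp\big(-\bar q^TA^{-1}\bar q-\tfrac14|q-q'|^2\big)}{\sqrt{\det(\pi A)}},
\]
where $\bar q=(q+q')/2$. Its diagonal is the density of $\mathcal N(0,A/2)$. For $a\ge1$, define
\begin{equation}\label{psi}
k(a)=\sqrt{a^2-a},\quad \psi(a)=1+\int_{(\sqrt a-1)/2}^{(\sqrt a+1)/2}\log v\,dv .
\end{equation}
We claim that $\rho_A$ is positive and injective, has trace one, and satisfies
\begin{align}
S(\rho_A)&=\Tr\psi(A),\label{ent}\\
\langle E_b,E_b\rangle_{\rho_A}&=\exp\big(-\tfrac12b^T(A-k(A))b\big),\label{skew}
\end{align}
where $E_b$ is multiplication by $e^{ib^Tq}$, $b\in\R^r$.

After a rotation of $\R^r$, the operator $\rho_A$ is a tensor product, so it suffices to treat $r=1$ and $A=\nu^2$ with $\nu>1$. Let $f_j$ be the Hermite functions, dilated by $\sqrt\nu$ and normalized in $L^2$. For $0<\theta<1$ and $\kappa=(1+\theta)/(1-\theta)$, Mehler's formula reads
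\[
\sum_{j\ge0}\theta^jf_j(q)f_j(q')
=\frac{\exp\big(-\frac{\bar q^2}{\kappa\nu}-\frac{\kappa(q-q')^2}{4\nu}\big)}{\sqrt{\pi\nu(1-\theta^2)}} .
\]
The choice $\kappa=\nu$ shows that $\rho_A$ has eigenvalues $(1-\theta)\theta^j$ with $\theta=(\nu-1)/(\nu+1)$. The entropy of this geometric law is $\psi(\nu^2)$, which is \eqref{ent}.

The kernel of $\rho_A^{1/2}$ is obtained, up to a constant factor, by replacing $\theta$ with $\sqrt\theta$. This replaces $\kappa$ with $\nu+\sqrt{\nu^2-1}$. The square of that kernel is a probability density on $\R^2$, under which $q-q'$ is centered Gaussian with variance
\[
\frac{\nu}{\nu+\sqrt{\nu^2-1}}=\nu^2-k(\nu^2).
\]
The left side of \eqref{skew} is the characteristic function of this variable at $b$. This proves the claim.

Now fix $A_0\succ I$ and $w\in\R^r$, and put $A=A_0+ww^T$. Let $\rho^{(x)}$ be the translate of $\rho_{A_0}$ with kernel $\rho_{A_0}(q-xw,q'-xw)$, and set
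\begin{equation}\label{W}
W(x)=\pi^{-1/2}e^{-x^2}\rho^{(x)} .
\end{equation}
Define also
\[
R(z)=\frac{\det(A_0-zI)}{\det(A-zI)},\qquad d\alpha(z)=\frac{dz}{\pi\sqrt{z(1-z)}}
\]
on $[0,1]$. The measure $\alpha$ has mass one.

\begin{prop}\label{prop:gauss}
If $s^2\ge\int_0^1R\,d\alpha$, then $(W,sg)$ is a certificate, with
\begin{equation}\label{H}
H=\tfrac12\log(\pi e)+\Tr\psi(A_0)-\Tr\psi(A).
\end{equation}
\end{prop}

\begin{proof}
Integrating \eqref{W} over $x$ is a Gaussian convolution in $\bar q$, so $\sigma=\rho_A$. The finiteness conditions and \eqref{H} follow from \eqref{ent}. Take $B_t=E_{ty}$ with $y=k(A)^{-1}w$. Then
\[
\Tr\big(B_t^*\rho^{(x)}\big)=e^{-itx\,y^Tw}\,e^{-t^2y^TA_0y/4}.
\]
Hence the left side of \eqref{cert} equals
\[
\exp\big(-\tfrac{t^2}2\,(1-2y^Tw+y^TAy)\big).
\]
By \eqref{skew}, its ratio to $\langle B_t,B_t\rangle_\sigma$ is $e^{-t^2s_0^2/2}$, where
\[
s_0^2=1-2y^Tw+y^Tk(A)y=1-w^Tk(A)^{-1}w .
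\]
For $a>1$ we have $1/k(a)=\int_0^1(a-z)^{-1}d\alpha(z)$. The matrix determinant lemma gives $1-w^T(A-zI)^{-1}w=R(z)$. Therefore $s_0^2=\int R\,d\alpha\le s^2$, which proves \eqref{cert}.
\end{proof}

\subsection{Validation of the Constant}
By \eqref{general}, the quality of this certificate is measured by $se^{-H}$. We make it small by interlacing the spectra of $A_0$ and $A$ evenly.

\begin{prop}\label{prop:param}
For each integer $L\ge3$ there are $A_0$ and $w$ such that Proposition~\ref{prop:gauss} applies with
\[
s^2=\frac{2/\pi+L^{-1/2}}{\sqrt{2L}},\quad\text{and}\quad e^{-2H}\le\frac{\sqrt{1+2L}}{2\pi}.
\]
In particular, $\limsup_{L\to\infty}se^{-H}\le1/\pi$. Moreover, $w^TA_0^{-1}w\ge1/(4s^2)$.
\end{prop}

\begin{proof}
Let $r=L^2$ and $\tau_i=1+i/L$. For $1\le j\le r$, put $a_j=\tau_{2j-1}$ and $b_j=\tau_{2j}$. The partial fraction expansion
\[
\prod_{j=1}^r\frac{b_j-z}{a_j-z}=1+\sum_{j=1}^r\frac{d_j}{a_j-z}
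\]
has coefficients
\[
d_j=(b_j-a_j)\prod_{l\ne j}\frac{b_l-a_j}{a_l-a_j},
\]
which are positive by interlacing. Take $A_0=\mathrm{diag}(a_j)$ and $w_j=\sqrt{d_j}$. The matrix determinant lemma gives $\det(A-zI)=\prod_j(b_j-z)$, so $A$ has eigenvalues $b_j$.

For $z\in[0,1]$, the ratio $(\tau_i-z)/(\tau_{i+1}-z)$ increases with $i$, and $R(z)$ is the product of these ratios over odd $i<2r$. Thus
\[
R(z)^2\le\prod_{i=1}^{2r}\frac{\tau_i-z}{\tau_{i+1}-z}\le\frac{1-z+1/L}{2L},
\]
and $R(z)\le(\sqrt{1-z}+L^{-1/2})/\sqrt{2L}$. Since $\int\sqrt{1-z}\,d\alpha=2/\pi$, we obtain $\int R\,d\alpha\le s^2$.

By \eqref{psi}, the function $\psi$ is concave, $\psi(1)=0$, and $\psi(a)\le\log(e\sqrt a/2)$. Concavity gives
\[
\psi(\tau_{2j})-\psi(\tau_{2j-1})\le\tfrac12\big(\psi(\tau_{2j})-\psi(\tau_{2j-2})\big).
\]
Summing over $j$,
\[
\Tr\psi(A)-\Tr\psi(A_0)\le\tfrac12\log\big(e\sqrt{1+2L}/2\big).
\]
Together with \eqref{H}, this is the stated bound on $e^{-2H}$.

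Finally, the two bounds on $R$ give $R(0)\le1/2$ and $R(0)\le2s^2$. Hence
\[
w^TA_0^{-1}w=\frac1{R(0)}-1\ge\frac1{2R(0)}\ge\frac1{4s^2}.\qedhere
\]
\end{proof}

We can now prove part (a) of Theorem~\ref{main}. The density $\delta(K)$ is invariant under invertible linear maps. By Lewis' theorem \cite{lewis}, such a map can be chosen so that \eqref{norm} holds with $\int uu^Td\mu=I$. For every such measure, Ball's inequality states that $|K|\le|B_p^n|$; see \cite{ball}, and \cite{lyz} for non-discrete $\mu$. Using $\Gamma(1+v)\ge(v/e)^v$, we get
\begin{equation}\label{vol}
|K|^{1/n}\le\frac{2\Gamma(1+1/p)}{\Gamma(1+n/p)^{1/n}}\le2\Gamma\!\left(1+\tfrac1p\right)\Big(\frac{pe}n\Big)^{1/p}.
\end{equation}
Taking traces shows that $\mu$ has mass $n$, so $\E\|\boldsymbol\xi\|^p=ns^pm_p$ for $\xi=sg$. Substitution in \eqref{general} yields
\[
\delta(K)^{1/n}\le(1+o(1))\,\pi se^{-H}\,\beta_p ,
\]
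uniformly in $K$. By Proposition~\ref{prop:param}, part (a) follows on choosing first $L$ and then $n$ large.

\subsection{A Non-Gaussian Perturbation}
When $p<2$, a rare large jump adds more entropy than it costs in $p$th moment. Let $h_2$ denote the binary entropy function.

\begin{prop}\label{prop:jump}
Let $(W,sg)$ be the certificate of Proposition~\ref{prop:param}, and let $0<\eta<1/2$ and $1\le p<2$. There is a certificate $(\tilde W,\tilde\xi)$ with
\begin{align*}
\tilde H&\ge H+h_2(\eta)-h_2(\eta^2),\\
\E|\tilde\xi|^p&\le s^p\Big(m_p+2\eta\big(32\log\tfrac1\eta\big)^{p/2}\Big).
\end{align*}
\end{prop}

\begin{proof}
Let $a=s\sqrt{32\log(1/\eta)}$ and
\[
\tilde W(x)=(1-\eta)W(x)+\eta W(x+a).
\]
This leaves $\sigma$ unchanged and multiplies the left side of \eqref{cert} by $|1-\eta+\eta e^{-ita}|^2$. So \eqref{cert} holds for $\tilde\xi=sg+J-J'$, where $g,J,J'$ are independent and each of $J,J'$ equals $a$ with probability $\eta$ and $0$ otherwise.

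For $\varphi_1,\varphi_2\in[0,1]$ we have $1-\varphi_1\varphi_2\le(1-\varphi_1)+(1-\varphi_2)$. The integral formula for $|v|^p$ therefore gives
\[
\E|\tilde\xi|^p\le s^pm_p+\E|J-J'|^p\le s^pm_p+2\eta a^p .
\]

To bound the entropy, let $Z\sim\mathcal N(0,1/2)$ be independent of $J$, and let $V=Z-J$. Then $\tilde W(x)$ is the density of $V$ at $x$ times the mixture
\[
\tilde\rho^{(x)}=\E\big[\rho^{(x+J)}\mid V=x\big].
\]
This mixture has entropy at most $S(\rho_{A_0})+\log2$, so the finiteness conditions hold.

Measure the coordinate $Y=w^TA_0^{-1}q/(w^TA_0^{-1}w)$ in the state $\rho^{(Z)}$. Given $(Z,J)$, the outcome is Gaussian with mean $Z$ and variance $1/(2w^TA_0^{-1}w)\le2s^2$. Put $\hat J=a$ if $Y-V>a/2$, and $\hat J=0$ otherwise. Then
\[
\mathbb P(\hat J\ne J)\le e^{-a^2/(16s^2)}=\eta^2 .
\]
Holevo's bound \cite{holevo} states that the entropy of a mixture of states exceeds their average entropy by at least the mutual information between the label and the outcome of any measurement. We apply it for each value of $V$. Writing $\mathsf H$ for Shannon entropy,
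\begin{align*}
\tilde S_0&=h(V)+\E S(\tilde\rho^{(V)})\\
&\ge h(V)+S(\rho_{A_0})+\mathsf H(J|V)-\mathsf H(J|V,\hat J)\\
&=h(Z)+S(\rho_{A_0})+\mathsf H(J)-\mathsf H(J|V,\hat J)\\
&\ge S_0+h_2(\eta)-h_2(\eta^2).
\end{align*}
The last step is Fano's inequality.
\end{proof}

For $K=B_p^n$ we have $\E\|\tilde{\boldsymbol\xi}\|_p^p=n\E|\tilde\xi|^p$. Apply \eqref{general} and \eqref{vol} to the certificate of Proposition~\ref{prop:jump}, and let $n\to\infty$ and then $L\to\infty$. This gives
\begin{align*}
\limsup_{n\to\infty}\frac{\log\delta(B_p^n)}n\le{}&\log\beta_p-h_2(\eta)+h_2(\eta^2)\\
&+\frac{2\eta}{p\,m_p}\Big(32\log\frac1\eta\Big)^{p/2}.
\end{align*}
As $\eta\to0$, we have $h_2(\eta)-h_2(\eta^2)\sim\eta\log(1/\eta)$. Since $p<2$, the right side is strictly below $\log\beta_p$ for small $\eta$. This proves part (b) and completes the proof of Theorem~\ref{main}.

\section{Numerical Values}\label{sec:num}
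Table~\ref{tab} lists constants $c$ in bounds of the form $\delta(B_p^n)\le(c+o(1))^n$, evaluated from their closed forms. The first row applies \cite{openai} to the inscribed Euclidean ball, which gives $\beta_p\,m_p^{-1/p}$. The second is Blichfeldt's method with a Gaussian gauge, which gives $\beta_p\sqrt{\pi/e}$. Other product gauges can lower this row, but not below $2^{-1/2}$, by Remark~\ref{rem:scalar}. The last row is $\beta_p$, without the additional gain of part (b).

\begin{table}[h]
\caption{Constants in upper bounds on $\delta(B_p^n)^{1/n}$, rounded up}\label{tab}
\centering
\begin{tabular}{l|ccccc}
$p$ & $1$ & $1.25$ & $1.5$ & $1.75$ & $2$\\\hline
Inscribed ball & 0.866 & 0.789 & 0.734 & 0.692 & 0.658\\
Gaussian gauge & 0.743 & 0.724 & 0.714 & 0.709 & 0.708\\
Theorem~\ref{main} & 0.691 & 0.673 & 0.664 & 0.659 & 0.658
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:conc}
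In high dimensions, translates of the unit ball of any $n$-dimensional subspace of $L_1$, including the cross-polytope, fill at most a fraction $0.6904^n$ of space. For subspaces of $L_p$ the constant approaches the Euclidean linear programming constant as $p\to2$. The proof rests on the comparison \eqref{dominate} of characteristic functions, which does not depend on the norm. Part (b) shows that $\beta_p$ is not the limit of the method for $B_p^n$ when $p<2$. Finding the best certificate, and the true packing exponent, remain open.

\end{document}
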